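\documentclass[11pt]{article}

\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}
\newcommand{\bw}{\operatorname{bw}}

\title{Crossing Times and Extremal Exponents of Symmetric Oscillatory Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two main theorems of Xie on a symmetric
oscillatory matrix \(A=U^T\Delta U\) of order \(n\). Let \(e_k(A)\) be
the first power of \(A\) whose minors of order \(k\) are all positive,
and let \(\ell(U)\) count the factors in a shortest positive elementary
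bidiagonal factorization of \(U\).

One theorem determines the possible half-bandwidths \(p,q\) of \(A\) and
\(A^{-1}\). For each such pair, the largest exponent is
\[
\max\left\{\left\lfloor\frac n2\right\rfloor,\
n-\min\{p,q\}-\left\lfloor\frac{\max\{n-p-q,0\}}{\max\{p,q\}}\right\rfloor\right\}.
\]
It is attained by an integer matrix of determinant one that also has the
smallest \(\ell(U)\) and the largest exponent sum. The other theorem
states that
\(\ell(U^{r+1})-\ell(U^r)=\#\{k:1\le k<n,\ e_k(A)>r\}\)
whenever \(r\ge\lfloor(n-1)/2\rfloor\), and that this range is optimal.

Both are derived from one estimate for periodic sorting of a zero--one
string: successive crossings at the same index are at most one period
apart.
\end{abstract}

\section{Introduction}
\label{sec:intro}

All matrices in this note are real and square, of order \(n\ge2\). A
matrix with no negative minor is called \emph{totally nonnegative} (TN).
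It is \emph{oscillatory} if, in addition, one of its powers has only
positive minors. The first such power is the \emph{exponent} \(e(A)\).
The bound \(e(A)\le n-1\) goes back to Gantmacher and Krein
\cite{GantmacherKrein}; see \cite{FallatJohnson} for the general theory.

Fallat and Liu \cite{FallatLiu} and Zarai and Margaliot
\cite{ZaraiMargaliot} computed exponents from elementary bidiagonal
factorizations. Alseidi and Garloff \cite{AlseidiGarloff} introduced
\[
e_k(A)=\min\{r\ge1:\text{every \(k\)-minor of \(A^r\) is positive}\}.
\]
One has \(e(A)=\max_{1\le k<n}e_k(A)\). Xie expressed \(e_k(A)\) through
the periodic sorting of a zero--one string, and gave a recurrence for
the times of the individual crossings
\cite[Lemmas~5.1 and~5.2]{XieProfiles}.

In \cite{XieSparsity}, Xie proved two theorems for symmetric \(A\). The
first gives the largest exponent when the bandwidths of \(A\) and
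\(A^{-1}\) are prescribed \cite[Theorem~4.6]{XieSparsity}. Its proof
uses an exact formula for the exponents of basic matrices, a duality
under inversion, a counting lemma with three cases, and a separate upper
bound for large bandwidths. The second gives the increments of the
minimum factor count along powers \cite[Theorem~3.10]{XieSparsity}. It
has the longest proof in that paper. The proof commutes position
exchanges with value exchanges, limits the changes of direction of a
single value, and then compares the histories of two values case by case
\cite[Lemmas~3.7, 3.11 and~3.12]{XieSparsity}.

The question addressed here is whether the zero--one strings alone
suffice for both theorems. They do, by way of Lemma~\ref{lem:period},
which bounds every crossing time by the travel time of the leading one
of the string. For the increment formula (Theorem~\ref{thm:increment}),
either the leading one advances two places per pass, so that the
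crossings end early, or it meets a barrier, which forces all crossings
at a given index to use the same factor. No individual value is
followed. For the exponent formula (Theorem~\ref{thm:band}), padding a
binary word reduces all minor orders and all bandwidth pairs to a single
count.

The statements, the extremal examples and the dictionary in
Lemma~\ref{lem:dictionary} are due to Xie, but no result of
\cite{XieProfiles,XieSparsity} is assumed. Replacing a permutation by
zero--one strings is the usual device for sorting networks
\cite[Section~5.3.4]{Knuth}, and the crossing recurrence is a
deterministic form of the one for the exclusion process \cite{Rost}.
Shifts by one period also occur in \cite[Lemma~5.5]{XieProfiles} and in
the time comparison preceding \cite[Lemma~3.11]{XieSparsity}; these are
the closest relatives of Lemmas~\ref{lem:period} and~\ref{lem:barrier}.

\section{Preliminaries}
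\label{sec:prelim}

\begin{definition}[Index sets and bandwidth]
A \(k\)-subset of \([n]=\{1,\ldots,n\}\) is regarded as an increasing
vector. Inequalities, minima and maxima of such vectors are taken
coordinatewise. The smallest is \(L_k=(1,\ldots,k)\) and the largest is
\(R_k=(n-k+1,\ldots,n)\). The half-bandwidth \(\bw M\) of a symmetric
matrix \(M\) is the largest \(j-i\) with \(M_{ij}\ne0\).
\end{definition}

\begin{definition}[Lists and factor counts]
Let \(x_i(c)\) be the identity matrix with an additional entry \(c\) in
position \((i,i+1)\). For a list \(Q=(i_1,\ldots,i_P)\) of indices in
\([n-1]\), we write \(U(Q)\) for any product
\(x_{i_1}(c_1)\cdots x_{i_P}(c_P)\) with all \(c_t>0\). The length of a
shortest list representing \(U\) is \(\ell(U)\); in particular,
\(\ell(I)=0\).

A list is \emph{complete} if it contains every index in \([n-1]\). A
\emph{rise} is a subsequence of the form \((j,j+1,\ldots,j')\), and a
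\emph{fall} is one of the form \((j',j'-1,\ldots,j)\). Their terms need
not be adjacent in the list.
\end{definition}

Two classical facts about factorizations are needed.

\begin{theorem}[{\cite[Chapter~2]{FallatJohnson}}]
\label{thm:factor}
A nonsingular TN matrix can be written as \(U(Q')^T\Delta U(Q)\), where
\(Q,Q'\) are lists and \(\Delta\) is positive diagonal.
\end{theorem}

Since the \(LDU\) factorization is unique, a symmetric oscillatory
matrix has the form \(A=U^T\Delta U\) with \(U=U(Q)\). Every list
representing \(U\) is complete, for otherwise all powers of \(A\) would
be block diagonal.

A list is \emph{reduced} for a permutation \(z\) if its adjacent
transpositions take \((1,\ldots,n)\) to \(z\) and its length is the
inversion number of \(z\).

\begin{theorem}[{\cite[Proposition~2.7]{Lusztig}}]
\label{thm:cells}
Let \(Q\) be reduced for \(z\). The set \(\mathcal U_z\) of all products
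\(U(Q)\) depends only on \(z\), and the sets \(\mathcal U_z\) are
pairwise disjoint.
\end{theorem}

\section{Crossing times and factor counts}
\label{sec:crossings}

\subsection{Exchanges and minors}

Fix a complete list \(Q=(i_1,\ldots,i_P)\) and extend it by
\(i_{t+P}=i_t\). Time \(t\ge1\) belongs to \emph{pass}
\(\lceil t/P\rceil\). Begin with the permutation \((1,\ldots,n)\). At
time \(t\), swap the entries in positions \(i_t,i_t+1\) if they are in
increasing order. Such a swap is an \emph{exchange at index \(i_t\)}.

For \(1\le m<n\), \emph{string \(m\)} is obtained from the current
permutation by writing \(1\) for each value at most \(m\) and \(0\) for
the others. It starts as \(1^m0^{n-m}\). It changes at time \(t\) exactly
when it has \(10\) in positions \(i_t,i_t+1\), and this pair then becomes
\(01\). We call the change a \emph{crossing}. Every crossing is an
exchange, and an exchange of values \(x<y\) is a crossing of string
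\(x\). By completeness, string \(m\) changes in every pass until it
\emph{finishes} as \(0^{n-m}1^m\). Let \(t_m\) be the pass in which it
finishes.

\emph{Reflection} replaces each index \(i\) in \(Q\) by \(n-i\). It
reverses the positions and the order of the values. Thus it interchanges
strings \(m\) and \(n-m\), and it interchanges rises and falls.

\begin{lemma}
\label{lem:dictionary}
Let \(U=U(Q)\) and let \(\Delta\) be positive diagonal. Then
\(A=U^T\Delta U\) is oscillatory, and the following hold.
\begin{enumerate}
\item[(i)] \(e_k(A)=t_k\) for \(1\le k<n\).
\item[(ii)] \(\bw A\) is the length of a longest rise of \(Q\), and
\(\bw A^{-1}\) is the length of a longest fall.
\item[(iii)] \(\ell(U^r)\) is the number of exchanges in the first \(r\)
passes.
\end{enumerate}
\end{lemma}

\begin{proof}
Write out \(A^r\) as a product of elementary and diagonal factors. A
\emph{trajectory} is a sequence of \(k\)-subsets with one step for each
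factor. At \(x_i(c)\) a coordinate may move from \(i\) to \(i+1\), at
\(x_i(c)^T\) it may move from \(i+1\) to \(i\), and nothing else may
change. By Cauchy--Binet, \(A^r\) is TN, and its minor with rows \(I\)
and columns \(J\) is positive exactly when a trajectory leads from \(I\)
to \(J\). Constant sequences are trajectories, and so are the minimum
and maximum of two trajectories.

Let \(X\) start at \(L_k\) and always take the largest permitted step.
It records the positions of the ones in string \(k\), so it ends at
\(R_k\) exactly when \(t_k\le r\). Any trajectory \(Z\) from \(L_k\)
satisfies \(Z\le X\) throughout. Indeed, if \(Z\le X\) before a step
\(Z\to Z'\), then \(X\to\max\{X,Z'\}\) is a permitted step. Hence the
\((L_k,R_k)\) minor vanishes when \(t_k>r\).

Suppose that \(t_k\le r\). The sequence of factors is unchanged by
reversing and transposing it, so \(X\) read backward is a trajectory
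\(Y\) from \(R_k\) to \(L_k\). Then
\(\max\{\min\{I,Y\},\min\{J,X\}\}\) leads from \(I\) to \(J\), for any
\(I,J\). This proves (i). Since \(\det A>0\), it also shows that \(A\) is
oscillatory.

For (ii), take \(r=1\) and \(i<j\). A one-element set moves first left
and then right. It can go from \(i\) to \(j\) exactly when
\((i,\ldots,j-1)\) is a rise. By the cofactor formula,
\((A^{-1})_{ij}\ne0\) exactly when the element missing from an
\((n-1)\)-subset can go from \(j\) to \(i\). That element moves first
right and then left, so the condition is that \((j-1,\ldots,i)\) be a
fall.

For (iii), we check by induction that the product along any list lies in
\(\mathcal U_z\), where \(z\) is the permutation produced by its
exchanges. A next index \(i\) that causes an exchange extends a reduced
list. If it causes none, then \(z\) has a reduced list ending in \(i\),
and \(x_i(c)x_i(c')=x_i(c+c')\). By Theorem~\ref{thm:cells}, all lists
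representing \(U^r\) therefore produce the same \(z\). Thus
\(\ell(U^r)\) is the inversion number of \(z\), which is the number of
exchanges.
\end{proof}

\subsection{Successive crossings}

In string \(m\), number the ones \(u=1,\ldots,m\) from the right and the
zeros \(v=1,\ldots,n-m\) from the left. The \(u\)th one crosses the
\(v\)th zero once, at index \(m-u+v\). The two are adjacent as soon as
the crossings \((u-1,v)\) and \((u,v-1)\) are over. The time of the
crossing \((u,v)\) is therefore
\begin{equation}
\label{eq:recurrence}
T(u,v)=\min\{t:\ t>T(u-1,v),\ t>T(u,v-1),\ i_t=m-u+v\},
\end{equation}
where \(T(0,v)=T(u,0)=0\).

The leading one, \(u=1\), is never blocked. For \(m\le i<n\), it crosses
index \(i\) at the earliest time \(\theta(m,i)\) by which the periodic
list contains the rise \((m,\ldots,i)\). Let \(\pi(m,i)\) be the pass
containing this time. Since every index occurs in the first pass,
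\begin{equation}
\label{eq:pi}
\pi(i,i)=1,\qquad \pi(m-1,i)\le\pi(m,i)+1\quad(1<m\le i).
\end{equation}

\begin{lemma}
\label{lem:period}
Let \(m\le i\). String \(m\) has \(\min\{m,n-i\}\) crossings at index
\(i\), and successive ones are at most \(P\) time units apart. In
particular, the \(u\)th occurs no later than \(\theta(m,i)+(u-1)P\), and
its pass is at most \(\pi(m,i)+u-1\).
\end{lemma}

\begin{proof}
The crossings in question are the pairs \((u,u+i-m)\) with
\(1\le u\le\min\{m,n-i\}\). We prove
\[
T(u+1,v+1)\le T(u,v)+P
\]
by induction on \(u+v\). The index at time \(T(u,v)+P\) is the one
required for \((u+1,v+1)\). By \eqref{eq:recurrence}, it is enough that
\(T(u,v+1)\) and \(T(u+1,v)\) be smaller than this time. If \(u>1\),
induction gives \(T(u,v+1)\le T(u-1,v)+P<T(u,v)+P\). If \(u=1\), then
\(T(1,v+1)\) is the next occurrence after \(T(1,v)\) of a different
index, and this comes within fewer than \(P\) steps. The argument for
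\(T(u+1,v)\) is symmetric.
\end{proof}

When \(k=n-i\le i\), the \(k\)th crossing of string \(k\) at index \(i\)
is \((k,n-k)\), the one that finishes the string. Consequently,
\begin{equation}
\label{eq:finish}
t_k\le\pi(k,n-k)+k-1\qquad(2k\le n).
\end{equation}

\subsection{Late passes and the exponent sum}

\begin{theorem}[{\cite[Theorem~3.10]{XieSparsity}}]
\label{thm:increment}
If \(A=U^T\Delta U\) is symmetric and oscillatory, with \(U\) unit upper
triangular and \(\Delta\) positive diagonal, then
\[
\ell(U^{r+1})-\ell(U^r)=\#\{k:1\le k<n,\ e_k(A)>r\}
\]
for all integers \(r\ge\lfloor(n-1)/2\rfloor\).
\end{theorem}

The left side counts the exchanges in pass \(r+1\). The next lemma shows
that the right side counts the indices at which they occur.

\begin{lemma}
\label{lem:active}
No exchange at index \(i\) occurs after string \(n-i\) has finished.
Each of the passes \(1,\ldots,t_{n-i}\) contains an exchange at index
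\(i\).
\end{lemma}

\begin{proof}
Put \(k=n-i\). Once string \(k\) has finished, the value in position
\(i\) exceeds \(k\) and the value in position \(i+1\) does not. This
gives the first assertion. For the second, reflection allows us to
assume \(k\le i\). Take the first crossings at index \(i\) of the strings
\(i,i-1,\ldots,k\), followed by the other crossings of string \(k\) at
that index. Their pass numbers begin at \(1\) and end at \(t_k\). By
\eqref{eq:pi} and Lemma~\ref{lem:period}, they increase by at most one
at each step.
\end{proof}

Call \(j\in[n-2]\) a \emph{barrier} if \((j,j+1)\) is not a rise of
\(Q\). A crossing at a barrier \(j\) cannot be followed in the same pass
by a crossing at \(j+1\).

\begin{lemma}
\label{lem:barrier}
Let \(m\le i\).
\begin{enumerate}
\item[(i)] If none of \(m,\ldots,i-1\) is a barrier, then
\(\pi(m,i)\le1+(i-m)/2\).
\item[(ii)] If \(j\) is a barrier and \(m\le j<i\), then all crossings of
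string \(m\) at index \(i\) occur at times congruent to
\(\theta(j+1,i)\) modulo \(P\).
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the \(i-m+1\) terms of \((m,\ldots,i)\) can be found two per
pass.

In (ii), let the leading one cross \(j\) in pass \(r\). Each one crosses
\(j+1\) in a later pass than \(j\), and until it does so, its successor
cannot cross \(j\). The \(u\)th one therefore crosses
\(j+1,\ldots,i\) after the end of pass \(r+u-1\). Its crossing at \(i\)
occurs no earlier than
\[
\theta(j+1,i)+(r+u-1)P.
\]
For \(u=1\) this is the exact time, because the leading one is never
blocked. By Lemma~\ref{lem:period}, it is then the exact time for every
\(u\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:increment}]
Let \(Q\) represent \(U\), and let \(N_{s,i}\) be the number of exchanges
at index \(i\) in pass \(s\). Lemmas~\ref{lem:dictionary}
and~\ref{lem:active} give, for all \(r\ge0\),
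\begin{equation}
\label{eq:excess}
\varepsilon_r:=\ell(U^{r+1})-\ell(U^r)-\#\{k<n:e_k(A)>r\}
=\sum_{i=1}^{n-1}\max\{N_{r+1,i}-1,0\}.
\end{equation}
We must show that \(N_{s,i}\le1\) when \(2s\ge n\).

Suppose that such a pass has exchanges at index \(i\) at times \(t<t'\).
After a reflection if necessary, the exchange at \(t\) is a crossing of
a string numbered at most \(i\). Put \(k=n-i\), and let \(c\in[i]\) be
least such that none of \(c,\ldots,i-1\) is a barrier. Consider any
crossing at index \(i\) in pass \(s\), say the \(u\)th one of string
\(m\) at that index. If \(m\le i\), Lemma~\ref{lem:period} gives
\(s\le\pi(m,i)+u-1\) with \(u\le\min\{m,k\}\).

\begin{enumerate}
\item[(a)] Let \(m<c\). Then \(c-1\) is a barrier, so the time of the
crossing is congruent to \(\theta(c,i)\) modulo \(P\). By \eqref{eq:pi}
and Lemma~\ref{lem:barrier}(i),
\[
\frac n2\le s\le\pi(m,i)+m-1\le\pi(c,i)+c-1\le\frac{i+c}2.
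\]
Hence \(c\ge k\). If \(c=k\), equality holds throughout and the time is
\(\theta(k,i)+(k-1)P\). By Lemma~\ref{lem:period}, string \(k\) has
finished by then.

\item[(b)] Let \(c\le m\le i\). Lemma~\ref{lem:barrier}(i) gives
\(n\le2s\le i-m+2u\), that is, \(m+k\le2u\). This forces \(u=m=k\). Thus
\(c\le k\), and the crossing finishes string \(k\).

\item[(c)] Let \(m>i\). For strings numbered at most \(i\), the bounds
above and \eqref{eq:pi} give \(s\le i\). The reflected statement applies
to string \(m\) and gives \(s\le k\).
\end{enumerate}

Because of the exchange at \(t'\), string \(k\) has not finished by time
\(t\). So the crossing at \(t\) falls under (a), with \(c>k\). This rules
out (b) for the exchange at \(t'\). It also rules out (c), since
\(k<c\le i\) implies \(k<n/2\). Both times therefore fall under (a) and
are congruent modulo \(P\). This is impossible within one pass.
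\end{proof}

\begin{example}
\label{ex:sharp}
Let \(n\ge3\), \(g=\lfloor n/2\rfloor\) and \(Q=(1,2,\ldots,n-1,g)\).
For \(1\le s\le\lfloor(n-1)/2\rfloor\), pass \(s\) starts from
\[
(s,\ldots,g,\quad g+2,\ldots,g+s,\quad g+1,\quad
g+s+1,\ldots,n,\quad s-1,\ldots,1),
\]
with empty ranges omitted. This follows by induction: the value \(s\)
travels to position \(n-s+1\), and the last index then exchanges \(g+1\)
with \(g+s+1\). Each of these passes has two exchanges at index \(g\), so
\(\varepsilon_r\ge1\) for every \(r<\lfloor(n-1)/2\rfloor\). The range in
Theorem~\ref{thm:increment} is thus optimal. The first pass has \(n\)
exchanges, so \(\ell(U)=n\).
\end{example}

\begin{corollary}
\label{cor:deficit}
In the setting of Theorem~\ref{thm:increment}, put
\(\delta=\ell(U)-n+1\). Then
\[
\delta\le\binom n2-\sum_{k=1}^{n-1}e_k(A)
\le\left\lfloor\frac{n-1}2\right\rfloor\delta.
\]
For \(n\ge3\), each bound is attained with \(\delta>0\).
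\end{corollary}

\begin{proof}
When all strings have finished, the permutation is decreasing. There are
thus \(\binom n2\) exchanges in all, and the middle expression equals
\(\sum_{r\ge0}\varepsilon_r\). Take \(Q\) of length \(\ell(U)\). Since
\(N_{s,i}\) is at most the number of occurrences of \(i\) in \(Q\),
\eqref{eq:excess} gives \(0\le\varepsilon_r\le\delta=\varepsilon_0\).
Theorem~\ref{thm:increment} now yields both bounds. A reduced list for
\((n,\ldots,1)\) attains the lower one, and Example~\ref{ex:sharp}
attains the upper one.
\end{proof}

\section{Prescribed bandwidths of a matrix and its inverse}
\label{sec:band}

For \(p,q\in[n-1]\), put \(a=\min\{p,q\}\), \(b=\max\{p,q\}\) and
\begin{equation}
\label{eq:H}
H=n-a-\left\lfloor\frac{\max\{n-a-b,0\}}b\right\rfloor.
\end{equation}
If \(p+q\ge n\), then \(H=n-a\). If \(p+q\le n\) and \(b\ge2\), then
\(H\ge(n-a+b)/2\ge n/2\). We also put
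\[
F_k=\begin{cases}
\min\{n-k,\max\{k,n-p\}\},&2k\le n,\\
\min\{k,\max\{n-k,n-q\}\},&2k\ge n.
\end{cases}
\]
The theorem below collects \cite[Theorems~4.1, 4.4 and~4.6]{XieSparsity}
and the accompanying statements on simultaneous attainment.

\begin{theorem}
\label{thm:band}
A symmetric oscillatory matrix \(A=U^T\Delta U\) of order \(n\) with
\(\bw A=p\) and \(\bw A^{-1}=q\) exists if and only if
\[
(p,q)\in\{(1,n-1),(n-1,1)\}\quad\text{or}\quad 2\le p,q\le n-1.
\]
Every such matrix satisfies
\begin{equation}
\label{eq:bounds}
e(A)\le\max\{\lfloor n/2\rfloor,H\},\qquad
\ell(U)\ge\max\{n-1,p+q-1\},
\end{equation}
and \(e_k(A)\le F_k\) for \(1\le k<n\).

For each admissible pair, one integer matrix of determinant one gives
equality in both parts of \eqref{eq:bounds} and has the largest exponent
sum. That sum is \(\binom n2\) if \(p+q\le n\). If \(p+q\ge n\), the
matrix has \(e_k(A)=F_k\) for \(1\le k<n\).
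\end{theorem}

The upper bound on \(e(A)\) comes from the following count.

\begin{lemma}
\label{lem:padding}
Let \(1\le a\le b\) and \(1\le k\le n/2\). Suppose that the binary word
\(d_1\cdots d_{n-2}\) contains the block \(0^{a-1}\) but not the block
\(1^b\). If \(W=d_k\cdots d_{n-k-1}\) has \(w\ge1\) ones, then
\(k+w\le H\), with \(H\) as in \eqref{eq:H}.
\end{lemma}

\begin{proof}
Since \(w\ge1\), we have \(b\ge2\). Reversing the word if necessary,
assume that the block \(0^{a-1}\) lies to the left of some one in \(W\).
Put \(\mu=\min\{k,a\}-1\) and form the padded word
\[
d'=(10)^{k-1-\mu}\,1^\mu\,0^\mu\,W.
\]
It has length \(n-2\), has \(k-1+w\) ones, and avoids \(1^b\). It still
contains \(0^{a-1}\): either \(\mu=a-1\), or all \(k-1\) symbols
preceding \(W\) in the original word have been replaced by zeros.

Let \(y\ge0\) count the zeros of \(d'\) outside this block. The ones of
\(d'\) form at most \(y+2\) runs, so
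\[
n-2\le(a-1)+y+(y+2)(b-1).
\]
Equivalently, \(n-a-b<(y+1)b\). Counting the symbols of \(d'\) gives
\(k+w=n-a-y\), which is therefore at most \(H\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:band}]
Let \(Q\) be a shortest list representing \(U\). It is complete, and by
Lemma~\ref{lem:dictionary} its longest rise and fall have lengths \(p\)
and \(q\). In particular, \(p,q\in[n-1]\). If \(p=1\), every index in
\([n-2]\) is a barrier, so \((n-1,\ldots,1)\) is a fall and \(q=n-1\).
Reflection treats \(q=1\). A rise and a fall share at most one entry of
\(Q\), which together with completeness gives the bound on \(\ell(U)\).

To bound \(e_k(A)\), we may assume \(2k\le n\) by reflection. Choose one
occurrence of each index in \(Q\), including a rise of length \(p\). For
\(j\in[n-2]\), set \(d_j=0\) if the chosen \(j\) precedes the chosen
\(j+1\), and \(d_j=1\) otherwise. This word contains \(0^{p-1}\) and
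avoids \(1^q\). Let \(w\) be the number of ones in
\(W=d_k\cdots d_{n-k-1}\). Visiting the chosen occurrences of
\(k,\ldots,n-k\) in turn requires a new pass only at these ones. Hence
\(\pi(k,n-k)\le1+w\), and \eqref{eq:finish} gives
\[
e_k(A)\le k+w\le n-k.
\]
If \(w=0\), then \(e_k(A)\le k\le\lfloor n/2\rfloor\). If \(w\ge1\),
Lemma~\ref{lem:padding} gives \(e_k(A)\le H\). In that case the block
\(0^{p-1}\) also has at most \(k-1\) symbols outside \(W\), so
\(w\le(n-2k)-(p-k)\) and \(e_k(A)\le n-p\). This proves all the upper
bounds.

It remains to give an extremal list for each admissible pair. Taking all
parameters equal to one and \(\Delta=I\) then produces an integer matrix
of determinant one.

If \(p+q\ge n\), take
\[
Q=(n-1,n-2,\ldots,n-q+1,\ \ 1,2,\ldots,p),
\]
where the first part is empty for \(q=1\). This list is complete and has
length \(p+q-1\). A rise has at most one term in the first part and a
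fall at most one in the second. It follows that \((1,\ldots,p)\) is a
longest rise and \((n-1,\ldots,n-q)\) a longest fall. Moreover,
\[
t_k\ge\min\{k,n-k\},\qquad
t_k\ge n-\max\{k,p\},\qquad
t_k\ge\min\{k,n-q\}.
\]
For the first bound, no \(k+1\) lies between two occurrences of \(k\) in
\(Q\), so the \(\min\{k,n-k\}\) crossings of string \(k\) at index \(k\)
lie in different passes. For the second, the leading one crosses
\(\max\{k,p\},\ldots,n-1\) in different passes, because all
\(j\in[n-2]\) with \(j\ge p\) are barriers. For the third, the leftmost
zero crosses \(\min\{k,n-q\},\ldots,1\) in different passes, because
these indices occur only in the increasing part. Together the bounds give
\(e_k(A)=F_k\) for all \(k\), so the exponent sum is maximal. At
\(k=1,\lfloor n/2\rfloor,n-1\) they give
\(e(A)\ge\max\{\lfloor n/2\rfloor,n-a\}\).

If \(p+q<n\), then \(a\ge2\), and by reflection we may assume
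\((p,q)=(a,b)\). Let \(d_1\cdots d_{n-2}\) be the initial segment of
\[
1^{b-1}\,0^{a-1}\,(1^{b-1}0)(1^{b-1}0)\cdots.
\]
Build \(Q\) from the list \((1)\) by placing \(j+1\) at the end if
\(d_j=0\) and at the front if \(d_j=1\), for \(j=1,\ldots,n-2\). Then
\(Q\) has length \(n-1\), longest rise \(a\) and longest fall \(b\). The
word has \(a-1+\lfloor(n-a-b)/b\rfloor\) zeros, and hence \(H-1\) ones.
Therefore \(e_1(A)=\pi(1,n-1)=H\ge n/2\).

Finally, when \(p+q\le n\), the list constructed has length \(n-1\). By
Corollary~\ref{cor:deficit}, its exponent sum is \(\binom n2\), and no
symmetric oscillatory matrix has a larger one.
\end{proof}

\section{Conclusion}

Lemma~\ref{lem:period} reduces both theorems to the motion of the
leading one in a zero--one string. Counting the passes it needs between
the indices \(k\) and \(n-k\) gives the largest exponent at prescribed
bandwidths. Asking whether it meets a barrier shows that a pass
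\(s\ge n/2\) uses each index at most once, which is the increment
formula. The further results of \cite{XieSparsity}, such as the
classification of basic profiles and the formulas for banded totally
positive matrices, are not needed for either proof and have not been
treated here.

\end{document}
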